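\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\boxtimes$}
\def\e{\varepsilon}
\def\la{\lambda}
\def\ld{\lambda_\dagger}
\def\cH{\mathcal H}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\tr{{\sf tr}}
\def\av#1{\langle #1\rangle}
\def\hn{\widehat\nabla}
\def\by{\mathbf y}

\begin{document}

\title[Steklov eigenvalues in a blunted cusp]{Complete and sharp asymptotics of the blinking Steklov eigenvalues in a blunted cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cusp of any sharpness exponent $m\ge2$ is cut off at the distance $\e$ from its tip, and the Steklov problem is posed with the Dirichlet condition on the cut. We determine all eigenvalues in a bounded interval, with their multiplicities and numbers, uniformly up to the threshold of the limit continuous spectrum. Apart from finitely many that tend to isolated eigenvalues or to zero, they either stay exponentially close to the eigenvalues of trapped modes or satisfy a scalar phase equation. We compute the first correction to this equation and show that it never vanishes. For $m=2$ the blinking therefore takes place with the accuracy $\e^2|\ln\e|^{-1}$ and no better. We also prove the formula for the speed of gliding eigenvalues, and a Weyl law which is uniform in $\e$.
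\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Formulation of the problems.}
Consider a bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$, whose boundary is Lipschitz away from the origin $\mathcal O$, and which near $\mathcal O$ is the cusp
\[
\Pi^d=\{(y,z):\ 0<z<d,\ \eta=z^{-m}y\in\omega\},\qquad m\ge2 .
\]
Here $\omega\subset\mathbb R^{n-1}$ is a bounded Lipschitz domain; for $n=2$ it is an interval and $|\partial\omega|=2$. The lateral surface of the cusp is $\Gamma^d$. We take $d<1$ so small that the blunted sets $\Omega^\e=\Omega\setminus\overline{\Pi^\e}$, $0<\e\le d$, are Lipschitz domains, and denote their flat ends by $\omega^\e$. Our subject is the problem
\begin{equation}\label{P}
\Delta u=0\ \text{ in }\Omega^\e,\qquad
\partial_{\mathbf n}u=\la u\ \text{ on }\partial\Omega^\e\setminus\overline{\omega^\e},\qquad
u=0\ \text{ on }\omega^\e .
\end{equation}
Introduce the bilinear forms
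\[
a(u,v)=\int_\Omega\nabla u\cdot\nabla v\,dx,\qquad b(u,v)=\int_{\partial\Omega}uv\,ds,\qquad q_\la=a-\la b .
\]
Let $\cH$ be the completion of $C_c^\infty(\overline\Omega\setminus\mathcal O)$ with respect to $a+b$, and let $\cH^\e$ consist of its elements vanishing in $\Pi^\e$. Problem \eqref{P} means that $u\in\cH^\e$ and $q_\la(u,\cdot)=0$ on $\cH^\e$. Its eigenvalues, repeated by multiplicity, are
\begin{equation}\label{seq}
0<\la_1^\e\le\la_2^\e\le\dots\to+\infty .
\end{equation}
Replacing $\cH^\e$ by $\cH$ gives the Steklov problem in $\Omega$. Its essential spectrum is $[\ld,+\infty)$, see \cite{NT08}, where
\[
\ld=\alpha^2/\beta\ \ (m=2),\qquad \ld=0\ \ (m>2),\qquad \alpha=n-\tfrac32,\quad \beta=|\partial\omega|/|\omega| .
\]
We write $L=|\ln\e|$ and, if $m=2$, $\tau=\sqrt{\beta(\la-\ld)}$.

\subsection{Earlier work and the results.}
The closest work is that of Nazarov and Taskinen \cite{NT}, who treated $m=2$ and smooth boundaries. For every $\la>\ld$ they found, in terms of a scattering coefficient, a sequence $\e_k\to0$ such that \eqref{P} with $\e=\e_k$ has an eigenvalue within $C\e_k|\ln\e_k|^{-1/2}$ of $\la$. This is the blinking. They also showed that a trapped mode produces a stable eigenvalue, up to $O(\e^N)$ for any $N$, and derived formally the speed at which eigenvalues glide towards $\ld$. Their method of approximate eigenfunctions does not exclude further eigenvalues and does not give the numbers of those found. Related effects for the Robin Laplacian and in elasticity are described in \cite{NPT,N19}. For sharper peaks, eigenvalues with a fixed number were studied in \cite{N09}.

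We describe the whole sequence \eqref{seq} in any bounded interval, for all $m\ge2$.

$1^\circ$. The trapped modes contribute exactly as many eigenvalues as their multiplicity, with an exponentially small error (Theorem \ref{Tstable}). Let $\mu_1^\e\le\mu_2^\e\le\dots$ be the remaining eigenvalues.

$2^\circ$. For $m=2$, a fixed number $p$ of them tend to isolated eigenvalues of the limit problem. All the others satisfy
\[
\tau L+\theta(\la)=\pi k+\tau\big(\cC(\la)\e^2+O(\e^3)\big)\quad\text{at }\la=\mu_{p+k}^\e,\quad k=1,2,\dots
\]
(Theorem \ref{T2}). Here $\theta$ is the scattering phase, $\cC$ is explicit and \emph{positive for every domain}, and the remainder is uniform down to the threshold. In particular, unless $\la$ carries a trapped mode, its distance from the spectrum at the blinking values $\e=\e_k$ is
\begin{equation}\label{sharp}
(2+o(1))\,(\la-\ld)\,\cC(\la)\,\e_k^2\,|\ln\e_k|^{-1}.
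\end{equation}
For $m>2$ there is a similar equation with a Bessel phase, and the exact order of the error is $\e^m$ (Theorem \ref{Tm}).

$3^\circ$. The formal gliding law of \cite{NT} is true (Theorem \ref{Tglide}).

$4^\circ$. Large eigenvalues obey a Weyl law with no relation imposed between $\la$ and $\e$. It yields the growth of the scattering phase (Theorem \ref{TW}).

For manifolds with long exact cylinders, a complete description of the spectrum by scattering data is due to Grieser \cite{Gr}. A Weyl law for the embedded eigenvalues together with the scattering phase goes back to Selberg for hyperbolic surfaces; for cylindrical ends see \cite{CZ}. These results served as models. The limit ordinary differential equation and the first transversal corrector below appear in \cite{NT08,NT}. Exponential weights and Pr\"ufer angles are classical tools. The main step of our proof is a finite rank change of the form $a$ which removes the trapped modes. After it, the blunted problem has an exact Sturm oscillation theory.

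\section{Known facts and notation.}

\subsection{Cylindrical coordinates.}
Put $h=z^m$, $h'=mz^{m-1}$, $t=z^{1-m}/(m-1)$ and $T=t(\e)$. We extend $t$ to $\Omega^d$ as a constant. A dot denotes $\partial_t$, so $\dot h=-hh'$. In the variables $(\eta,t)$ the cusp is a half-cylinder, and its contributions to $a$ and $b$ are
\[
\int h^{n-2}\!\int_\omega(\nabla_\eta u\cdot\nabla_\eta v+Du\,Dv)\,d\eta\,dt,\qquad
\int h^{n-1}\!\int_{\partial\omega}S\,uv\,ds_\eta\,dt .
\]
Here $D=\partial_t+h'\eta\cdot\nabla_\eta$, $S=(1+h'^2(\eta\cdot\mathbf n')^2)^{1/2}$, and $\mathbf n'$ is the outward normal of $\omega$. The natural small parameter is
\[
\sigma=(|\la|h+h'^2)^{1/2},\qquad |\dot\sigma|\le C\sigma^2 .
\]
Let $\av u$ be the mean over $\omega$, $u^\perp=u-\av u$ and $\hn=(\nabla_\eta,\partial_t)$. Let $\kappa^2$, $\kappa>0$, be the first positive Neumann eigenvalue of $\omega$. If $\av v=0$ and $W(t)>0$ satisfies $|\dot W|\le2\gamma W$, the Poincar\'e inequality gives
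\begin{equation}\label{agmon}
\operatorname{Re}\int_\omega\hn v\cdot\hn(W\overline v)\,d\eta\ge\Big(1-\frac\gamma\kappa\Big)W\int_\omega|\hn v|^2d\eta .
\end{equation}
Define $P\in H^1(\omega)$ by $\Delta P=\beta$, $\partial_{\mathbf n'}P=1$, $\av P=0$, and set
\[
K_0=\av{|\eta|^2},\quad K_1=\av{\eta\cdot\nabla P},\quad K_2=\av{|\nabla P|^2},\quad
Q=\frac1{|\omega|}\int_{\partial\omega}(\eta\cdot\mathbf n')^2ds .
\]
Clearly $K_0,K_2>0$.

\subsection{The limit ordinary differential equation.}\label{sODE}
The thin-domain approximation leads to the system
\begin{equation}\label{ode}
\dot w=g+f_1,\qquad \dot g=(n-2)h'g-\beta\la hw+f_2
\end{equation}
with $f_1=f_2=0$. For $\la>\ld$ it has the solutions $w=\cA\sin\psi$ and $w=\cA\cos\psi$, where $\cA$ and $\psi=\psi(z,\la)$ are as follows. If $m=2$, then $\cA=z^{-\alpha}$ and $\psi=\tau|\ln z|$. If $m>2$, then
\begin{gather*}
\cA\sin\psi=\xi^\nu J_\nu(\xi),\qquad \cA\cos\psi=-\xi^\nu Y_\nu(\xi),\qquad \cA>0,\\
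\xi=\frac{2\sqrt{\beta\la}}{m-2}\,z^{1-m/2},\qquad \nu=\frac{m(n-1)-1}{m-2}>1 .
\end{gather*}
In this case $\psi$ is an increasing function of $\xi$, normalized to vanish at $\xi=0$. It equals $\pi$ at the first positive zero $j_{\nu,1}>1$ of $J_\nu$. For $\xi\ge1$ we have $d\psi/d\xi=1+O(\xi^{-2})$ and $d\ln\cA/d\xi=O(\xi^{-1})$, see \cite[\S10.18]{DLMF}. Note that $\dot\xi=\sqrt{\beta\la h}$ and $h'={\rm const}\cdot\dot\xi/\xi$.

By the \emph{wave zone} we mean $\la\ge\ld+1$ if $m=2$, and $\xi\ge1$ if $m>2$. There $\dot\psi\asymp\sigma\asymp\sqrt{\la h}$ and $|\dot\cA|\le C\sigma\cA$. A real nonvanishing solution of \eqref{ode} can be written as
\begin{equation}\label{polar}
w=r\cA\sin\varphi,\qquad g=r(\dot\cA\sin\varphi+\cA\dot\psi\cos\varphi),\qquad r\cA\asymp|w|+|g|/\sigma,
\end{equation}
and variation of constants gives
\begin{equation}\label{phase}
\dot\varphi-\dot\psi=\frac{gf_1-wf_2}{r^2\cA^2\dot\psi}.
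\end{equation}

We shall also use a comparison of forms. There are $\sigma_0,C>0$, independent of $\la\ge0$, such that on any part $t_1<t<t_2$ of the cusp where $\sigma\le\sigma_0$ the contribution to $q_\la(u,u)$ is at least
\begin{equation}\label{comp}
|\omega|\int h^{n-2}\big((1-C\sigma^2)\dot w^2-(1+C\sigma^2)\beta\la hw^2\big)dt,\qquad w=\av u .
\end{equation}
Indeed, with $G=\|\nabla_\eta u;L^2(\omega)\|$ we have
\begin{gather*}
\int_\omega(Du)^2\ge|\omega|\av{Du}^2\ge|\omega|\dot w^2-Ch'|\dot w|G,\\
\int_{\partial\omega}Su^2\le|\partial\omega|(1+Ch'^2)w^2+C|w|G+CG^2,
\end{gather*}
and Young's inequality absorbs the terms with $G$. Conversely, if $u=w(t)$, the contribution is at most \eqref{comp} with $C=0$.

\subsection{The Weyl law in Lipschitz domains.}\label{sRoz}
The \emph{index} of a form is the maximal dimension of a subspace on which it is negative. Let $U\subset\mathbb R^n$ be a bounded Lipschitz domain and $0\le\rho\in L^\infty(\partial U)$. By Rozenblum's theorem \cite[Thm.\,1.2]{Ro}, the index of $\int_U|\nabla u|^2-\la\int_{\partial U}\rho u^2$ on $H^1(U)$ is
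\[
c_n\la^{n-1}\int_{\partial U}\rho^{n-1}ds+o(\la^{n-1}),\qquad \la\to+\infty,
\]
where $(2\pi)^{n-1}c_n$ is the volume of the unit ball in $\mathbb R^{n-1}$. This is needed only in Section \ref{sW}.

\section{Trapped modes and the standing wave.}

We fix an arbitrary $\Lambda>\ld$. Constants may depend on $\Lambda$, but not on $\e$ or on $\la\in[0,\Lambda]$.

\subsection{A uniform estimate in weighted spaces.}
Let $V_\gamma$ be the Hilbert space with the norm
\[
\|u\|_\gamma^2=\|u;H^1(\Omega^d)\|^2+\int_{t(d)}^\infty e^{-2\gamma t}h^{n-2}\int_\omega(|\hn u|^2+|u|^2)\,d\eta\,dt .
\]
Functions vanishing near $\mathcal O$ are dense in it. For $\gamma>0$ we have $V_{-\gamma}\subset\cH\subset V_\gamma$, and $a,b$ are bounded on $V_\gamma\times V_{-\gamma}$. Let $X^\e\subset V_\gamma$ consist of the functions which are constant in $\Pi^\e$, and let $Y^\e$ be $\cH^\e$ with the norm of $V_{-\gamma}$. We put $X^0=V_\gamma$ and $Y^0=V_{-\gamma}$.

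\begin{lemma}\label{Lap}
Let $0<\gamma<\kappa$. There are $R$ and $C$ such that, for all small $\e\ge0$ and all $v\in Y^\e$,
\[
\|v\|_{-\gamma}\le C\sup_{u\in X^\e}\frac{|q_\la(u,v)|}{\|u\|_\gamma}+C\|v;L^2(\{t<R+2\})\| .
\]
\end{lemma}

\begin{proof}
By density we may take $\e>0$. Suppose first that $v=0$ for $t\le R$. Define $u=0$ for $t\le R$ and
\[
u=\int_R^te^{2\gamma s}\partial_s\av v\,ds+e^{2\gamma t}v^\perp\quad\text{for }t>R .
\]
Then $u\in X^\e$. For large $R$ the logarithmic derivatives of the weights $e^{\pm2\gamma t}h^{n-2}$ are close to $\pm2\gamma$. Hence the Hardy and Poincar\'e inequalities give
\[
\|u\|_\gamma^2\le C\|v\|_{-\gamma}^2\le C'\iint e^{2\gamma t}h^{n-2}|\hn v|^2 .
\]
Treating the mean and $v^\perp$ separately and using \eqref{agmon}, we obtain
\[
q_\la(u,v)\ge\Big(1-\frac\gamma\kappa\Big)\iint e^{2\gamma t}h^{n-2}|\hn v|^2-C\sigma(R)\|u\|_\gamma\|v\|_{-\gamma}.
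\]
For large $R$ this proves the estimate without the last term.

For general $v$, apply this to $\chi v$, where $\chi(t)$ rises from $0$ to $1$ on $(R,R+1)$. We have $\chi X^\e\subset X^\e$ and
\[
|q_\la(u,\chi v)-q_\la(\chi u,v)|\le C\|u\|_\gamma\|v;H^1(\{t<R+1\})\| .
\]
It remains to bound the last norm. Let $\zeta(t)$ fall from $1$ to $0$ on $(R+1,R+2)$. Then $q_\la(\zeta^2v,v)=q_\la(\zeta v,\zeta v)-\int|\nabla\zeta|^2v^2dx$, and the compactness of the trace in a fixed Lipschitz domain gives the required bound.
\end{proof}

\subsection{Removal of the trapped modes.}\label{sRem}
A \emph{trapped mode} is a nonzero $e\in V_{-\gamma}$ with $q_\la(\cdot,e)=0$ on $V_\gamma$. We shall see that this notion is independent of $\gamma\in(0,\kappa)$. The corresponding \emph{trapped eigenvalue} $\la$ is positive, since constants do not belong to $V_{-\gamma}$. Testing with $1$ gives $b(1,e)=0$.

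The trapped modes with $\la\le\Lambda$ span a finite-dimensional space. Otherwise there would be a sequence of them, orthogonal in $\cH$ and normalized in $V_{-\gamma}$. It would tend to zero weakly, hence in $L^2(\{t<R+2\})$, contrary to Lemma \ref{Lap}. Let $e_1,\dots,e_M$ be a $b$-orthonormal basis of such modes, with eigenvalues $\la_1^\tr,\dots,\la_M^\tr$; possibly $M=0$. Put
\[
\widetilde a(u,v)=a(u,v)+\Lambda\sum_ib(u,e_i)b(e_i,v),\qquad\widetilde q_\la=\widetilde a-\la b .
\]
Then
\begin{equation}\label{orth}
\widetilde q_\la(e_i,\cdot)=(\la_i^\tr+\Lambda-\la)\,b(e_i,\cdot),
\end{equation}
and the factor is positive for $\la\le\Lambda$. Let $A^\e(\la):X^\e\to(Y^\e)^*$ be the operator of the form $\widetilde q_\la$.

\begin{proposition}\label{Psur}
Let $0<\gamma<\kappa$, $\la\in[0,\Lambda]$, and let $\e\ge0$ be small. Then $A^\e(\la)$ is onto, has a uniformly bounded right inverse, and has a one-dimensional kernel. Neither the trapped modes nor $\ker A^0(\la)$ depend on $\gamma$.
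\end{proposition}

\begin{proof}
For the first two claims we need $\|v\|_{-\gamma}\le C\|A^\e(\la)^*v\|$. If this fails, there are $\e_k\to0$, $\la_k\to\la$ and unit vectors $v_k\in Y^{\e_k}$ with $\|A^{\e_k}(\la_k)^*v_k\|\to0$ and $v_k\rightharpoonup v$ in $V_{-\gamma}$. Testing with functions which vanish near $\mathcal O$ gives $\widetilde q_\la(\cdot,v)=0$. By \eqref{orth}, $b(e_i,v)=0$ for all $i$. Thus $q_\la(\cdot,v)=0$, so $v$ is a combination of the $e_i$, and $v=0$. Now $b(e_i,v_k)\to0$ and $v_k\to0$ locally in $L^2$, which contradicts Lemma \ref{Lap}.

For $\e>0$, the restriction of $A^\e$ to $Y^\e$ has Fredholm index zero, and $Y^\e$ has codimension one in $X^\e$. Hence $\dim\ker A^\e=1$.

Any $u\in\ker A^0$ is a limit of some $u_\e\in X^\e$, and then $\|A^\e u_\e\|\to0$. So $u$ is a limit of elements of the lines $\ker A^\e$, and $\dim\ker A^0\le1$. This dimension is the Fredholm index of $A^0(\la)$, hence independent of $\la$. It equals one because $A^0(0)1=0$.

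It follows that the operator $V_\gamma\to V_{-\gamma}^*$ of the form $q_\la$ has Fredholm index one for every $\gamma\in(0,\kappa)$. When $\gamma$ increases, its kernel can only grow. Its cokernel, the space of trapped modes, can only shrink. So both are constant. By \eqref{orth},
\[
\ker A^0(\la)=\{u:\ q_\la(u,\cdot)=0,\ b(u,e_i)=0\text{ for all }i\},
\]
and this is independent of $\gamma$ too.
\end{proof}

Put $\delta=\kappa/8$. The kernels of the surjective analytic family $A^0(\la)$ depend analytically on $\la$. Normalizing in $V_{\delta/2}$, we obtain a generator $Z(\la)\in V_{\delta/2}$ which is holomorphic near $[0,\Lambda]$, real for real $\la$, and a positive constant at $\la=0$. We call it the \emph{standing wave}. It solves $q_\la(Z,\cdot)=0$ and is never a trapped mode. Together with the trapped modes it spans all solutions in $V_\gamma$. Since a solution is automatically $b$-orthogonal to the trapped modes of other eigenvalues, $Z$ depends on $\Lambda$ only through a scalar factor.

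\subsection{Asymptotics of the standing wave in the cusp.}
Set
\[
w=\av Z,\qquad g=\av{DZ},\qquad v=Z^\perp,\qquad\varrho=|w|+|g|/\sigma .
\]
Let $\|\cdot\|_{(t)}$ be the norm of $H^1(\omega\times(t-1,t+1))$. We write $O_*(f)$ for the product of $f$ and a function whose $L^2(t-1,t+1)$-norms are uniformly bounded. Such terms can be integrated against slowly varying weights as if they were $O(f)$.

\begin{lemma}\label{Lred}
For $\la$ in a complex neighborhood of $[0,\Lambda]$ and all large $s,t$, uniformly in $\la$,
\begin{equation}\label{slow}
ce^{-\delta t/2}\le\varrho(t)\le Ce^{\delta t},\quad
\varrho(t)\le Ce^{\delta|t-s|}\varrho(s),\quad
\|v\|_{(t)}\le C\sigma^2\varrho(t).
\end{equation}
Moreover, $(w,g)$ solves \eqref{ode} with
\begin{equation}\label{f12}
\begin{split}
f_1&=K_0h'^2g-K_1\la hh'w+O_*(\sigma^4\varrho),\\
f_2&=-\la h\big(\tfrac12Qh'^2+K_2\la h\big)w+K_1\la hh'g+O_*(\sigma^5\varrho).
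\end{split}
\end{equation}
\end{lemma}

\begin{proof}
$1^\circ$. \emph{Exact equations.} The definition of $g$, and testing with functions of $t$, give
\begin{equation}\label{exact}
\dot w=g-h'\av{\eta\cdot\nabla_\eta v},\qquad
\dot g=(n-2)h'g-\frac{\la h}{|\omega|}\int_{\partial\omega}S(w+v)\,ds .
\end{equation}
Since $Z\in V_{\delta/2}$, it follows that $\varrho+\|v\|_{(t)}\le Ce^{\delta t}$. Also
\begin{equation}\label{drho}
|\dot\varrho|\le C\sigma\big(\varrho+\|v;H^1(\omega)\|\big).
\end{equation}
Testing with $h^{2-n}\Phi$, where $\av\Phi=0$, and using the first equation in \eqref{exact}, we get
\begin{equation}\label{trans}
\iint\hn v\cdot\hn\Phi+\mathcal R(v,\Phi)=\int\Big(\la hw\int_{\partial\omega}S\Phi-h'g\int_\omega\eta\cdot\nabla_\eta\Phi\Big)dt .
\end{equation}
The form $\mathcal R$ is local in $t$, and its density is bounded by $C\sigma$ times the product of the $L^2(\omega)$-norms of $\hn v$ and $\hn\Phi$.

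$2^\circ$. \emph{The transversal estimate.} Let $u$ satisfy $\av u=0$ and $\|u\|_{(t)}=O(e^{\delta t})$. Suppose that, for all $t\ge R$, the left side of \eqref{trans} with $u$ in place of $v$ is bounded by $F(t)\|\Phi\|_{(t)}$ when $\Phi$ is supported in $(t-1,t+1)$. Then, for $s\ge R$,
\begin{equation}\label{TE}
\|u\|_{(s)}\le C\sup_{t\ge R}e^{-2\delta|t-s|}F(t)+Ce^{-2\delta(s-R)}\|u\|_{(R)},
\end{equation}
with $C$ independent of large $R$. To see this, take $\Phi=\chi e^{-\kappa|t-s|}\overline u$, where $\chi$ rises from $0$ to $1$ on $(R-\frac12,R)$. Apply \eqref{agmon} with $\gamma=\kappa/2$ and absorb $\mathcal R$. A partition of unity in $t$ then gives
\[
\int_R^\infty\! e^{-\kappa|t-s|}\!\int_\omega|\hn u|^2\le C\sum_{k\ge0}e^{-\kappa|R+k-s|}F(R+k)^2+Ce^{-\kappa(s-R)}\|u\|_{(R)}^2,
\]
which implies \eqref{TE} because $\kappa=8\delta$.

$3^\circ$. \emph{Proof of \eqref{slow}.} Take $R$ so large that $\sigma(t)^3\le e^{\delta|t-s|}\sigma(s)^3$ for $s,t\ge R$. Put $\cM(s)=\sup_{t\ge R}e^{-\delta|t-s|}\varrho(t)$. The right side of \eqref{trans} allows $F=O(\sigma^2\varrho)$, so
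\[
\|v\|_{(s)}\le C\sigma(s)^2\cM(s)+C_Re^{-\delta s}.
\]
Integrating \eqref{drho} from $s$ to $t$, we find
\[
\varrho(t)\le\varrho(s)+C\sigma(R)e^{\delta|t-s|}\big(\cM(s)+C_Re^{-\delta s}\big).
\]
Fix $R$ with $C\sigma(R)\le\frac12$. Then $\cM(s)\le2\varrho(s)+Ce^{-\delta s}$, and \eqref{drho} yields
\[
|\varrho(t)-\varrho(s)|\le C\sigma(s)\big(\varrho(s)+e^{-\delta s}\big),\qquad|t-s|\le1 .
\]
Consequently, if $\varrho(s)>e^{-\delta s/2}$ at one sufficiently large $s$, the same inequality holds at $s+1,s+2,\dots$, and $\varrho(t)\ge ce^{-\delta t/2}$ for $t\ge s$. Such an $s$ exists for each $\la\in[0,\Lambda]$, since otherwise $Z$ would be a trapped mode. The condition is open in $\la$, so compactness makes the lower bound uniform. The terms $e^{-\delta s}$ are now $O(\sigma^N\varrho)$ for every $N$, and \eqref{slow} follows.

$4^\circ$. \emph{The corrector.} Put $v_0=\la hwP-\frac12h'g\,(|\eta|^2)^\perp$. The form $\iint\nabla_\eta v_0\cdot\nabla_\eta\Phi$ equals the right side of \eqref{trans} with $S$ replaced by $1$. Further, $S-1=O(\sigma^2)$, $\|v_0\|_{(t)}\le C\sigma^2\varrho$, and $\partial_tv_0=O_*(\sigma^3\varrho)$ by \eqref{exact}. So \eqref{TE} applies to $v-v_0$ with $F=C\sigma^3\varrho$ and gives $\|v-v_0\|_{(t)}\le C\sigma^3\varrho$. Finally, by the definition of $P$,
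\[
\av{\eta\cdot\nabla_\eta v_0}=K_1\la hw-K_0h'g,\qquad
\frac1{|\omega|}\int_{\partial\omega}v_0\,ds=K_2\la hw-K_1h'g .
\]
Inserting these into \eqref{exact} gives \eqref{f12}.
\end{proof}

For large $t$ and $\la\in[0,\Lambda]$ we can now define the continuous Pr\"ufer angle
\[
\phi(t,\la)=\arg(g/\sigma+iw),\qquad\phi(t,0)=\pi/2 .
\]
It does not depend on $\Lambda$. Other angles will be obtained from it by linear maps which multiply $w$ by a positive number and preserve orientation. They are always taken in the same interval $[\pi k,\pi(k+1))$ as $\phi$.

\section{Spectrum in the domain with a blunted cusp.}

We use Section 3 with $\Lambda$ slightly increased, without capturing new trapped eigenvalues. The endpoint $\Lambda$ then needs no special attention.

\subsection{Stable eigenvalues.}
Let $\widetilde\mu_1^\e\le\widetilde\mu_2^\e\le\dots$ be the eigenvalues of the modified problem $\widetilde q_\la(u,\cdot)=0$ in $\cH^\e$. Cut off $e_i$ on $T-1<t<T$ to get $e_i^\e\in\cH^\e$. Then $\|e_i-e_i^\e;\cH\|\le Ce^{-\gamma T}$ for each $\gamma<\kappa$. Every $u\in\cH^\e$ has a unique decomposition
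\[
u=\sum c_ie_i^\e+u',\qquad b(u',e_i)=0,\qquad |c_i|\le C\|u;\cH\| .
\]
Since $a(u',e_i)=\la_i^\tr b(u',e_i)=0$, we have, up to errors $O(e^{-\gamma T})\|u;\cH\|^2$,
\begin{gather*}
b(u,u)=b(u',u')+\sum c_i^2,\qquad a(u,u)=a(u',u')+\sum\la_i^\tr c_i^2,\\
\widetilde a(u,u)=a(u',u')+\sum(\la_i^\tr+\Lambda)c_i^2 .
\end{gather*}
Apply the max-min principle to $b/(a+b)$ and $b/(\widetilde a+b)$. In a bounded interval and up to $O(e^{-\gamma T})$, each of the two spectra is the ordered union of the spectrum of $a/b$ on the subspace $\{u'\}$ and $M$ further points. These points are $\la_i^\tr$ for the original problem and $\la_i^\tr+\Lambda$ for the modified one. We have proved the following.

\begin{theorem}\label{Tstable}
Let $m\ge2$ and $0<\gamma<\kappa$. For small $\e$, the sequence \eqref{seq} contains $M$ entries with distinct numbers which differ from $\la_1^\tr,\dots,\la_M^\tr$, respectively, by at most $Ce^{-\gamma T}$, where $T=\e^{1-m}/(m-1)$. They can be chosen so that the remaining entries $\mu_1^\e\le\mu_2^\e\le\dots$ satisfy $|\mu_k^\e-\widetilde\mu_k^\e|\le Ce^{-\gamma T}$ whenever $\min(\mu_k^\e,\widetilde\mu_k^\e)\le\Lambda$.
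\end{theorem}

\subsection{An oscillation theorem.}
The eigenvalues $\mu_k^\e$ are counted by the Pr\"ufer angle of the limit problem.

\begin{proposition}\label{Posc}
There is $C$ such that, for small $\e$, all $\la\in[0,\Lambda]$ and all $k\ge1$,
\[
\phi(T,\la)>\pi k+C\sigma^3\ \Rightarrow\ \mu_k^\e<\la,\qquad
\phi(T,\la)<\pi k-C\sigma^3\ \Rightarrow\ \mu_k^\e>\la,
\]
where $\sigma$ is taken at $t=T$. In particular, $\phi(T,\mu_k^\e)=\pi k+O(\sigma^3)$ if $\mu_k^\e\le\Lambda$.
\end{proposition}

\begin{proof}
In this proof $\gamma=4\delta$, and $h,\sigma,\varrho$ without an argument are taken at $T$. Let $b_\e$ be the part of $b$ over $\partial\Omega\setminus\Gamma^\e$.

$1^\circ$. \emph{A generator of $\ker A^\e(\la)$.} Let $\zeta(t)$ rise from $0$ to $1$ on $(T-1,T)$. Define $u_\e\in X^\e$ as $Z-\zeta v$ for $t<T$ and as $w(T)$ for $t>T$. By \eqref{slow} and the inclusion $e_i\in V_{-7\delta}$,
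\[
b(u_\e,e_i)=b(u_\e-Z,e_i)=O(e^{-7\delta T}\varrho),\qquad
\|A^\e u_\e\|\le Ce^{-\gamma T}h^{(n-2)/2}\sigma^2\varrho .
\]
Subtract from $u_\e$ the solution of least norm of $A^\e u=A^\e u_\e$. This gives $Z_\e(\la)\in\ker A^\e(\la)$, continuous in $\la$, with $Z_\e(0)=Z(0)$.

By Proposition \ref{Psur}, the difference $U=Z_\e-Z$ has $H^1$-norm $O(e^{-\gamma(T-t)}\sigma^2\varrho)$ on the unit slice at any level $t\le T$, and $O(e^{-\gamma T}\sigma^2\varrho)$ on $\Omega^d$. Moreover, $b(Z_\e,e_i)=O(e^{-\gamma T}\varrho)$. Test the equations for $Z_\e$ and $Z$ with functions of $t$ which equal $1$ on $\Omega^d$. For almost all $t\in(T/2,T)$ we get
\[
|\omega|h(t)^{n-2}\av{DU}(t)=-\la\int_{\partial\Omega\cap\{t'<t\}}U\,ds+O(e^{-\gamma T}\varrho),
\]
so that $|\av{DU}|\le Ce^{-\gamma(T-t)}\sigma^4\varrho+Ce^{-3\delta T}\varrho$. Integrating $\partial_t\av U=\av{DU}-h'(t)\av{\eta\cdot\nabla_\eta U}$ over $(T/2,T)$ yields $\av U(T)=O(\sigma^3\varrho)$.

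Let $w_\e$ be the value of $Z_\e$ in $\Pi^\e$, and define $g_\e$ by $|\omega|h^{n-2}g_\e=-\la b_\e(Z_\e,1)$. The same formula with $Z$ in place of $Z_\e$ gives $g(T)$. Hence
\begin{equation}\label{wg}
|w_\e-w(T)|+|g_\e-g(T)|/\sigma\le C\sigma^3\varrho .
\end{equation}
In particular, $(w_\e,g_\e)\ne0$, and $Z_\e$ spans $\ker A^\e$.

$2^\circ$. \emph{Monotonicity.} If $u\in X^\e$ equals $c$ in $\Pi^\e$, then $u-c\in Y^\e$. Since $\widetilde a(\cdot,1)=0$, it follows that
\begin{equation}\label{green}
\widetilde a(Z_\e,u)-\la b_\e(Z_\e,u)=|\omega|h^{n-2}g_\e c .
\end{equation}
We have $b_\e(Z_\e,Z_\e)>0$. Otherwise $g_\e=0$, and \eqref{green} would make $Z_\e$ a constant with zero trace. By \eqref{green} and the symmetry of $\widetilde a$,
\[
|\omega|h^{n-2}\big(g_\e(\la)w_\e(\la')-g_\e(\la')w_\e(\la)\big)=(\la'-\la)\,b_\e(Z_\e(\la),Z_\e(\la')) .
\]
So the continuous angle $\arg(g_\e+iw_\e)$, which starts from $\pi/2$ at $\la=0$, is strictly increasing in $\la$.

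A number $\la\le\Lambda$ is an eigenvalue of the modified problem exactly when $w_\e(\la)=0$, and it is then simple. Therefore $\widetilde\mu_k^\e$ is the point where this angle passes $\pi k$. The angle $\arg(g_\e/\sigma+iw_\e)$ passes $\pi k$ at the same point, and by \eqref{wg} it equals $\phi(T,\la)+O(\sigma^3)$. This proves the assertion for $\widetilde\mu_k^\e$.

$3^\circ$. By \eqref{slow} and Cauchy's estimate, $|\partial_\la\phi(T,\la)|\le Ce^{2\delta T}$. A shift of $\la$ by $O(e^{-4\delta T})$ thus changes $\phi$ by $o(\sigma^3)$. Theorem \ref{Tstable} now transfers the assertion to $\mu_k^\e$.
\end{proof}

\subsection{Blinking eigenvalues in the case $m=2$.}\label{s2}
Here $t=1/z$ and $\sigma\asymp z$. Put $s=|\ln z|$ and
\[
\by=(y_1,y_2)=z^\alpha\,(w,\ g/z-\alpha w),\qquad|\by|\asymp z^\alpha\varrho .
\]
Since $\partial_s=z^{-1}\partial_t$, the system \eqref{ode}, \eqref{f12} becomes
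\begin{equation}\label{ysys}
\begin{split}
\partial_sy_1&=y_2+z^2(c_0y_2+c_1y_1)+O_*(z^3|\by|),\\
\partial_sy_2&=-\tau^2y_1-z^2(c_1y_2+c_2y_1)+O_*(z^3|\by|),
\end{split}
\end{equation}
where
\[
c_0=4K_0,\quad c_1=4\alpha K_0-2\la K_1,\quad c_2=4\alpha^2K_0-4\alpha\la K_1+\la^2K_2+2\la Q .
\]

$1^\circ$. \emph{The scattering phase.} Let $E(u)$ be the propagator of the system $\partial_sy_1=y_2$, $\partial_sy_2=-\tau^2y_1$, and let $\mathbf f$ collect the other terms in \eqref{ysys}. For complex $\la$ near $[\ld,\Lambda]$ we have $\|E(u)\|\le Ce^{|u|/2}$. Gronwall's lemma gives $|\by(s+u)|\le Ce^{u/2}|\by(s)|$ for $u\ge0$. Hence the limit
\begin{equation}\label{yinf}
\by^\infty(s)=\lim_{u\to\infty}E(-u)\by(s+u)=\by(s)+\int_0^\infty E(-u)\mathbf f(s+u)\,du
\end{equation}
exists, is holomorphic in $\la$, and equals $\by(s)+O(z^2|\by(s)|)$. It is a nonzero solution of the unperturbed system, so
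\[
y_1^\infty=A(\la)\cos\tau s+B(\la)\tau^{-1}\sin\tau s,\qquad y_2^\infty=\partial_sy_1^\infty,
\]
where $A$ and $B$ are real-analytic and have no common zero.

Define a continuous function $\theta$ by $\tan\theta=\tau A/B$, with
\begin{equation}\label{lev}
\theta(\ld)=0\ \text{ if }B(\ld)\ne0,\qquad\theta(\ld)=\pi/2\ \text{ if }B(\ld)=0 .
\end{equation}
It is real-analytic in $\tau\ge0$; in the second case one uses $B=O(\tau^2)$. That case is the threshold resonance, in which $z^\alpha\av{Z(\ld)}$ is bounded. For $\tau>0$,
\begin{equation}\label{tan}
\tau y_1^\infty:y_2^\infty=\sin(\tau s+\theta):\cos(\tau s+\theta).
\end{equation}
Thus the scattering coefficient of \cite{NT} is $e^{i\Theta}=-e^{-2i\theta}$. The blinking condition $-2\tau\ln\e\equiv\Theta+\pi\pmod{2\pi}$ of that paper reads $\tau L+\theta\in\pi\mathbb Z$.

$2^\circ$. \emph{The numbering.} Let $\phi_\infty(s,\la)$ be the branch of $\arg(y_2^\infty+iy_1^\infty)$ which is $O(z^2)$-close to $\arg(y_2+iy_1)$. At $\la=\ld$ it is $\arg(B+i(A+Bs))$, which tends to $(p+\frac12)\pi$ for some integer $p$. Proposition \ref{Posc} shows that, for small $\e$, exactly $p$ of the $\mu_k^\e$ lie below $\ld$, and $\mu_{p+1}^\e>\ld$.

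Since $\bigcup_\e\cH^\e$ is dense in $\cH$, each $\la_j^\e$ decreases to the $j$-th min-max value of the limit problem. So $\mu_1^\e,\dots,\mu_p^\e$ converge to those eigenvalues below $\ld$ which remain after the trapped ones are deleted.

By \eqref{tan} and continuity, there is an integer $p'$ such that $\phi_\infty$ and $\tau s+\theta+\pi p'$ lie in the same quadrant for all $\tau>0$ and all large $s$. Fix a large $s$ and let $\tau\to+0$. Then $\tau s+\theta\in(0,\pi)$ by \eqref{lev}, while $\phi_\infty\in(\pi p,\pi p+\pi)$. Hence $p'=p$. Proposition \ref{Posc} now gives
\begin{equation}\label{branch}
|\tau L+\theta-\pi k|<\pi/2,\qquad y_1(L)=O(\e^3)\,y_2(L)\qquad\text{at }\la=\mu_{p+k}^\e .
\end{equation}

$3^\circ$. \emph{The correction term.} For this $\la$ and $u\ge0$, \eqref{branch} and \eqref{ysys} imply
\[
\by(L+u)=y_2(L)\big((\tau^{-1}\sin\tau u,\ \cos\tau u)+O(\e^2e^{u/2})\big).
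\]
The first row of $E(-u)$ is $(\cos\tau u,\,-\tau^{-1}\sin\tau u)$. So \eqref{yinf} yields, uniformly in $\tau$,
\begin{align*}
\frac{y_1^\infty(L)}{y_2^\infty(L)}
&=\e^2\int_0^\infty e^{-2u}\Big(c_0\cos^2\tau u+c_1\frac{\sin2\tau u}\tau+c_2\frac{\sin^2\tau u}{\tau^2}\Big)du+O(\e^3)\\
&=\e^2\,\frac{c_0(2+\tau^2)+2c_1+c_2}{4(1+\tau^2)}+O(\e^3).
\end{align*}
We have $c_0+2c_1+c_2=\av{|\la\nabla P-2(1+\alpha)\eta|^2}+2\la Q$. The coefficient of $\e^2$ is therefore
\begin{equation}\label{C}
\cC(\la)=\av{|\eta|^2}+\frac{\av{|\la\nabla P-(2n-1)\eta|^2}+2\la Q}{4(1+\tau^2)}>0 .
\end{equation}
Together with \eqref{tan} and \eqref{branch}, this gives formula \eqref{Q2} below. The function $\tau L+\theta$ has the $\tau$-derivative $L+\partial_\tau\theta=L+O(1)$, so \eqref{E2} follows from \eqref{Q2} by the mean value theorem.

\begin{theorem}\label{T2}
Let $m=2$. The integer $p$ and the phase $\theta$ depend only on $\Omega$. The eigenvalues $\mu_1^\e,\dots,\mu_p^\e$ tend to the non-trapped eigenvalues of the limit problem in $[0,\ld)$. For small $\e$, every $\la=\mu_{p+k}^\e\le\Lambda$, $k\ge1$, exceeds $\ld$ and satisfies
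\begin{equation}\label{Q2}
\tau L+\theta(\la)=\pi k+\tau\big(\cC(\la)\e^2+O(\e^3)\big).
\end{equation}
If $\widehat\mu=\widehat\mu_k^\e$ is the root of $\tau L+\theta=\pi k$, which is unique in $[\ld,\Lambda+1]$, then
\begin{equation}\label{E2}
\mu_{p+k}^\e=\widehat\mu+\frac{2(\widehat\mu-\ld)}{L+\partial_\tau\theta(\widehat\mu)}\big(\cC(\widehat\mu)\e^2+O(\e^3)\big).
\end{equation}
The remainders are uniform in $k$.
\end{theorem}

Conversely, \eqref{E2} holds for every root $\widehat\mu_k^\e\le\Lambda$, because Proposition \ref{Posc} then places $\mu_{p+k}^\e$ below the increased value of $\Lambda$. At $\e_k=\exp((\theta(\la)-\pi k)/\tau)$ we have $\widehat\mu_k^\e=\la$, and the neighboring roots are at a distance of order $1/L$. This proves \eqref{sharp}. For a fixed $k$ we obtain the threshold asymptotics
\[
\mu_{p+k}^\e=\ld+\frac{(\pi k-\theta(\ld))^2}{\beta L^2}+O(L^{-3}),\qquad\theta(\ld)\in\{0,\pi/2\}.
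\]

\subsection{Blinking eigenvalues in the case $m>2$.}\label{sm}

$1^\circ$. \emph{The scattering phase.} Apply \eqref{polar} and \eqref{phase} to the standing wave in the wave zone. There $\sigma^2\asymp\la h\le Ch'$ and $h'\asymp\sigma/\xi$. By \eqref{f12},
\[
f_1=O_*(h'\sigma^2\varrho),\qquad f_2=-K_2\la^2h^2w+O_*(h'\sigma^3\varrho),
\]
and therefore
\[
\dot\varphi-\dot\psi=K_2\beta^{-1/2}(\la h)^{3/2}\sin^2\varphi+O_*(\la hh').
\]
The right side is integrable, so we may define $\theta(\la)=\lim_{t\to\infty}(\varphi-\psi)-\pi$. The limit is locally uniform in $\la>0$.

We have $\sqrt{\beta\la h}=\dot\varphi+O_*(h')$ and $\int_T^\infty hh'dt=\e^m$. Integration by parts gives $\int_T^\infty(\la h)^{3/2}\cos2\varphi\,dt=O(\la\e^m)$. Since $\int_T^\infty h^{3/2}dt=2\e^{1+m/2}/(m+2)$, we conclude that
\begin{equation}\label{phim}
\varphi(T,\la)=\psi(\e,\la)+\theta(\la)+\pi-\frac{K_2\la^{3/2}\e^{1+m/2}}{(m+2)\sqrt\beta}+O(\la\e^m),
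\end{equation}
uniformly for $\la\le\Lambda$ with $\xi(\e,\la)\ge1$.

The function $\theta$ is $C^1$ on $(0,\infty)$. To see this, let $\mathbf c(t,\la)$ be the coordinates of $(w,g)$ in the basis of solutions of the limit system generated by the Hankel functions $\xi^\nu H^{(1,2)}_\nu(\xi)$. They are holomorphic in $\la$. If $\la$ is within $\e^{m/2-1}$ of a compact subset of $(0,\Lambda]$, then $\operatorname{Im}\xi=O(1)$ for $t\le2T$, and \eqref{f12} gives $\dot{\mathbf c}=O_*(\sigma^3|\mathbf c|)$ there. Hence $\mathbf c(2T)-\mathbf c(T)=O(\e^{1+m/2})$. By Cauchy's estimate, the $\la$-derivative of this difference is $O(\e^2)$ on the compact set. Summation over dyadic $T$ shows that $\mathbf c(\infty,\cdot)$ is $C^1$. It is nonzero, and $\theta$ is the argument of its first component up to a constant.

$2^\circ$. \emph{The lowest eigenvalues.} We need the following facts, which are of the type obtained in \cite{N09}:
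\begin{equation}\label{low}
\la_1^\e\to0,\qquad\e^{2-m}\la_2^\e\to\ell:=(m-2)^2j_{\nu,1}^2/(4\beta).
\end{equation}
The first Dirichlet eigenvalue of the limit equation on $\e<z<R\e$ is determined by $\psi(\e,\la)-\psi(R\e,\la)=\pi$. It equals $\ell_R\e^{m-2}$, where $\ell_R\downarrow\ell$ as $R\to\infty$.

For the upper bounds we use two test functions with disjoint supports. One is the corresponding eigenfunction. The other rises from $0$ to $1$ on $R\e<z<2R\e$ and equals $1$ further on. Its Rayleigh quotient is $O(\e^{m(n-1)-1})=o(\e^{m-2})$.

For the lower bound, fix a small $z_0$ and impose the single constraint $\av u=0$ at $z=z_0$. For small $\la$, the part of $q_\la$ over $\Omega^{z_0}$ is nonnegative by the Poincar\'e inequality. By \eqref{comp}, so is the part over $\e<z<z_0$, provided that $\la\le(1-C'\sigma(z_0)^2)\ell\e^{m-2}$. Letting $z_0\to0$ proves \eqref{low}.

$3^\circ$. \emph{The numbering.} Trapped eigenvalues are positive, so $\mu_1^\e=\la_1^\e$ and $\mu_2^\e=\la_2^\e$ for small $\e$. By \eqref{low}, $\xi(\e,\mu_2^\e)\to j_{\nu,1}>1$. Hence \eqref{phim} applies at all $\mu_{1+k}^\e\le\Lambda$, $k\ge1$. At these points $\varphi=\pi(k+1)+O(\sigma^3)$ by Proposition \ref{Posc}, and $\sigma^3\le C\la\e^m$.

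For $k=1$ this gives $\theta(\la_2^\e)\to0$. Since $\la_2^\e$ is continuous in $\e$ (see Section \ref{sG}) and tends to zero, $\theta(+0)=0$. Finally, for $\la$ in a compact subset of $(0,\infty)$ we have $\partial_\la(\psi+\theta)=(1+o(1))\xi/(2\la)$. Collecting these facts, we obtain the following theorem.

\begin{theorem}\label{Tm}
Let $m>2$, and put $p=1$. The phase $\theta$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with $\theta(0)=0$. We have $\mu_1^\e=O(\e^{m(n-1)-1})$. For small $\e$, every $\la=\mu_{1+k}^\e\le\Lambda$, $k\ge1$, satisfies
\[
\psi(\e,\la)+\theta(\la)=\pi k+\frac{K_2\la^{3/2}}{(m+2)\sqrt\beta}\,\e^{1+m/2}+O(\la\e^m),
\]
uniformly in $k$. If $\widehat\mu=\widehat\mu_k^\e\in[\Lambda^{-1},\Lambda]$ is a root of $\psi+\theta=\pi k$, then, uniformly,
\[
\mu_{1+k}^\e=\widehat\mu+\Big(\frac{(m-2)K_2}{(m+2)\beta}+o(1)\Big)\widehat\mu^{\,2}\e^m .
\]
\end{theorem}

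\subsection{Gliding eigenvalues.}\label{sG}
Let $\chi\in C_c^\infty(0,2)$ with $\chi(1)=1$. For small real $s$, the map $(\eta,z)\mapsto(\eta,z(1+s\chi(z/\e)))$ takes $\Omega^\e$ onto $\Omega^{\e(1+s)}$. The pulled-back forms $a$ and $b$ are holomorphic in $s$ in a disc independent of $\e$, and are bounded there by $C(a+b)$. So the numbers $(1+\la_j^{\e(1+s)})^{-1}$ are the eigenvalues of a self-adjoint operator whose first two $s$-derivatives are uniformly bounded. By perturbation theory \cite[Ch.\,VII]{Ka}, the eigenvalues in a bounded interval are uniformly Lipschitz in $s$. A simple one, at a distance $G\le1$ from the rest of the spectrum, has second derivative $O(1/G)$.

Suppose that $\mu=\mu_{p+k}^\e\le\Lambda$, $k\ge1$, is at a distance at least $\e^{m-1}$ from the trapped eigenvalues. If $m>2$, suppose also that $\mu\ge\Lambda^{-1}$. Consecutive roots $\widehat\mu_k^\e$ are separated by at least $cL^{-2}$ for $m=2$, and by at least $c\e^{m/2-1}$ for $m>2$. By Theorems \ref{Tstable}, \ref{T2} and \ref{Tm}, for $|s|\le\e^{m-1/2}$ the branch through $\mu$ is simple with $G\ge c\e^{m-1}$, and it stays within $O(\e^m)$ of $\widehat\mu_k^{\e(1+s)}$.

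Take the difference quotient with the step $s=\e^{m-1/2}$. It differs by $O(\e^{1/2})$ both from $\e\partial_\e\mu$ and from the difference quotient of $\widehat\mu_k$. The latter is found from the mean value theorem by differentiating $\psi+\theta=\pi k$. This proves the next assertion.

\begin{theorem}\label{Tglide}
Under these assumptions the eigenvalue $\mu$ is simple, and
\[
\e\frac{d\mu}{d\e}=\frac{2(\mu-\ld)}{L+\partial_\tau\theta(\mu)}+O(\e^{1/2})\quad(m=2),\qquad
\e\frac{d\mu}{d\e}=(m-2)\mu+o(1)\quad(m>2).
\]
\end{theorem}

For $m=2$ we have $\mu-\ld\ge cL^{-2}$. So the first formula gives the law $d\mu/d\e=2\e^{-1}(\mu-\ld)(L^{-1}+O(L^{-2}))$ predicted in \cite{NT}, uniformly down to the threshold.

\subsection{Large eigenvalues.}\label{sW}
Let $N_\e(\la)$ be the number of entries of \eqref{seq} below $\la$, that is, the index of $q_\la$ on $\cH^\e$. Let $N^\tr(\la)$ count the trapped eigenvalues below $\la$ with multiplicity.

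\begin{theorem}\label{TW}
Let $m\ge2$. As $\la\to+\infty$ and $\e\to+0$, independently of each other,
\begin{equation}\label{W1}
N_\e(\la)=\pi^{-1}\psi(\e,\la)+c_n|\partial\Omega|\la^{n-1}+o(\la^{n-1}).
\end{equation}
Moreover,
\begin{equation}\label{W2}
N^\tr(\la)+\pi^{-1}\theta(\la)=c_n|\partial\Omega|\la^{n-1}+o(\la^{n-1}),\qquad\la\to+\infty .
\end{equation}
\end{theorem}

\begin{proof}
Fix a small $z_0$, define $z_\la$ by $\la z_\la^m=\sigma_0^2/2$, and put $z_*=\max(\e,z_\la)$. We use Dirichlet--Neumann bracketing at $z=z_0$ and $z=z_*$.

On $\Omega^{z_0}$, Section \ref{sRoz} bounds the Neumann index by $(c_n|\partial\Omega|+o(1))\la^{n-1}$. For the Dirichlet index, take $\rho$ to be the indicator of $\partial\Omega\setminus\Gamma^{2z_0}$. Multiply the test functions by a cut-off $\chi$ which vanishes at $z=z_0$ and equals $1$ on $\Omega^{2z_0}$. By Rellich's theorem, the Dirichlet integral of $\chi u$ is at most $1+z_0$ times that of $u$ on a subspace of finite codimension. So the Dirichlet index is at least $(c_n|\partial\Omega|-Cz_0+o(1))\la^{n-1}$.

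Cut the part $z_*<z<z_0$ into slices whose $t$-lengths lie in $[1,2]$. On each slice $\la h\ge c$, and comparison with a fixed cylinder bounds the Neumann index by $C(\la h)^{n-1}$. The sum is at most $C\la^{n-1}\int h^{n-1}dt\le Cz_0\la^{n-1}$.

The part $\e<z<z_*$ is nonempty only if $\e<z_\la$. It lies in the wave zone, and $\sigma\le\sigma_0$ there. Its indices are enclosed between those of the one-dimensional forms \eqref{comp} with and without the constant $C$. With $g=(1-C\sigma^2)\dot w$, their Euler equations have the form \eqref{ode}, where $f_1=O(\sigma^2|g|)$ and $f_2=O(\sigma^4|w|)$. So \eqref{phase} gives $\dot\varphi-\dot\psi=O(\sigma^3)$. By Sturm's theorem, both indices are
\[
\pi^{-1}\big(\psi(\e,\la)-\psi(z_*,\la)\big)+O\Big(1+\int\sigma^3dt\Big).
\]
Here $\int\sigma^3dt\le C\la^{3/2}z_\la^{1+m/2}\le C\la^{1-1/m}$. Also, whether or not this part is empty,
\[
0\le\psi(z_*,\la)\le\psi(z_\la,\la)\le C\la^{1-1/m}\ln\la .
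\]
Both quantities are $o(\la^{n-1})$. Adding the three contributions and letting $z_0\to0$ proves \eqref{W1}.

Now fix a large $\la$ which is not a trapped eigenvalue, and let $\e\to0$. By Theorem \ref{Tstable}, Proposition \ref{Posc} and the descriptions of the angles in Sections \ref{s2} and \ref{sm},
\[
|N_\e(\la)-N^\tr(\la)-p-\pi^{-1}(\psi(\e,\la)+\theta(\la))|\le2
\]
for small $\e$. Comparison with \eqref{W1} gives \eqref{W2} for these $\la$. The other values follow by continuity from the left.
\end{proof}

\section{Concluding remarks.}

\subsection{Embedded eigenvalues.}
The trapped modes of \cite{NT} are defined by power weights, but they are the same as ours. Indeed, let $m=2$ and $\la\ge\ld$. A solution in $\cH$ is a sum of $cZ$ and a trapped mode in our sense. By \eqref{slow} and \eqref{yinf}, $\int_{\partial\Omega}Z^2\ge c'\int^\infty(y_1^\infty)^2ds-C=\infty$, so $c=0$. Thus every embedded eigenfunction belongs to $V_{-\gamma}$ for all $\gamma<\kappa$. Theorem \ref{Tstable} therefore improves the bound $O(\e^N)$ of \cite{NT} to $O(e^{-\gamma/\e})$, with the correct multiplicity.

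\subsection{Scope of the results.}
The orders $\e^2/L$ and $\e^m$ in Theorems \ref{T2} and \ref{Tm} are exact for every admissible domain. We do not claim that the bound $\kappa$ on the exponent in Theorem \ref{Tstable} is optimal. The constants in the formulas for individual eigenvalues depend on $\Lambda$, and for unbounded $\la$ we obtain only Theorem \ref{TW}. The Neumann and Steklov conditions on the end $\omega^\e$ are not treated here.

\end{document}
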